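\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\ac}{\mathrm{ac}}

\begin{document}

\title{On the arithmetic dimension of cyclic groups\\ and of $p$-adic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a number field and $G$ a finite group scheme over $k$. The arithmetic dimension of $G$ is the least number of parameters needed to write down all $G$-torsors over all finite extensions of $k$. When arbitrary extensions of $k$ are allowed, one obtains the essential dimension. For odd $p$, Florence proved that $\Z/p^n$ has essential dimension $p^{n-1}$ over $\Q(\mu_p)$. We prove that its arithmetic dimension is at least $(1-1/p)p^{n-1}$. More generally, we bound the arithmetic dimension of any finite Galois module of $p$-power order from below in terms of wild inertia at $p$. We deduce exponential lower bounds for the finite quotients of $p$-adic representations, including the torsion of abelian varieties, and analogues for $p$-groups of the theorems of Jordan and Minkowski.
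\end{abstract}

\section*{Introduction}
The essential dimension $\ed_k(G)$ of Buhler and Reichstein (\cite{BR}) counts the parameters needed to describe all $G$-torsors over all fields containing $k$. Florence (\cite{Flo}) computed it for cyclic $p$-groups over fields containing $\mu_p$, and Karpenko and Merkurjev (\cite{KM}) did so for all $p$-groups. For instance, $\ed_{\Q(\mu_p)}(\Z/p^n)=p^{n-1}$ for odd $p$. These lower bounds are witnessed by fields of large transcendence degree, and they say nothing about number fields. The arithmetic dimension $\ad_k(G)\le\ed_k(G)$ of \cite{ON} is the variant in which only finite extensions of $k$ are considered. Obstructions to families with one parameter are known (\cite{KLN}, \cite{KN2}). On the other hand, K\"onig and Neftin (\cite{KN1}) proved that for every finite group, two parameters suffice for the completions of all finite extensions of $k$, away from finitely many primes. This leaves open whether cyclic extensions of number fields can be described with a bounded number of parameters, or whether Florence's exponential growth persists. To our knowledge, no lower bound larger than $2$ was known for any cyclic group, or for the torsion of any elliptic curve.

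We show that the growth persists. If an element of an inertia group above $p$ acts with order $p^m>1$ on the Cartier dual of a Galois module $M$ of $p$-power order, then $\ad_k(M)\ge(1-1/p)p^m$ (Theorem~\ref{thm:main}). Over $\Q(\mu_{p^s})$ with $p^s\ge3$, every abelian $p$-group $A$ satisfies $(1-1/p)\,\ed_k(A)\le\ad_k(A)\le\ed_k(A)$ (Corollary~\ref{cor:cyclic}). For a lattice $T$ in a $p$-adic representation, $\ad_k(T/p^nT)$ grows at least like $p^n$ unless Sen's operator of $T(-1)$ vanishes at every place above $p$ (Corollary~\ref{cor:Sen}). By twisting, we also treat non-abelian groups: a non-abelian $p$-group has arithmetic dimension at least $p-1$, and for given $k$ and $p$, only finitely many $p$-groups have a given arithmetic dimension (Corollary~\ref{cor:Jordan}).

The obstruction lives at the places above $p$, which are excluded in \cite{KN1}. Modulo the $j$-th power of a uniformizer, a $d$-dimensional family has at most $dj$ moduli over the residue field, even near its boundary. After a large tame base change, wild inertia acts trivially at this level, and this produces many moduli of torsors (\S~\ref{sec:dim}). Resolutions by permutation lattices reduce an arbitrary Galois module to this count (\S~\ref{sec:tor}).

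\subsection*{Notation}
Throughout, $p$ is a prime number and ground fields have characteristic $0$. A variety is a reduced separated scheme of finite type over a field; it need not be connected. We write $G_k$ for the absolute Galois group of $k$, and we identify finite group schemes over $k$ with finite groups carrying an action of $G_k$. For a commutative one, we put $M^{\vee}:=\mathrm{Hom}(M,\overline{k}^{\times})$. A torus is quasi-trivial if it is a product of Weil restrictions $R_{E/k}\Gm$.

The letter $K$ denotes a henselian discrete valuation field whose residue field $\kappa$ is algebraically closed of characteristic $p$. We write $\oo_K$, $\pi_K$ and $v_K$ for its integer ring, a uniformizer and the valuation with $v_K(\pi_K)=1$. Every finite extension of $K$ is totally ramified and is a field of the same kind. By Lang's theorem, $K$ is a $C_1$ field. Hence the norm map of every finite extension of $K$ is surjective, and $G_K$ is a projective profinite group (\cite[II.3.1--3.3, I.5.9]{Ser}).

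\section{Some dimension estimates}\label{sec:dim}
Fix a uniformizer $\pi$ of $K$ and an integer $j$ with $1\le j\le v_K(p)$. The ring $\oo_K/\pi^j$ has characteristic $p$ and a unique coefficient field, so that $\oo_K/\pi^j=\kappa[\pi]/(\pi^j)$. For $x\in K^{\times}$, we put
\[
\ac(x):=x\pi^{-v_K(x)}\bmod\pi^j\ \in\ \kappa[\pi]/(\pi^j)=\kappa^j,
\]
and we put $\ac(0):=0$. We will bound the size of the image of a variety under $\ac$. The first lemma is an elementary truncated form of an idea of Borger: an embedding of a discrete valuation ring into one with perfect residue field is governed by the digits of a lift of a $p$-basis.

\begin{lem}[{cf. \cite[\S~1]{Bor}}]\label{lem:digits}
Let $\Omega/\kappa$ be a field extension and $B\subset\Omega[\pi]/(\pi^j)$ a $\kappa[\pi]$-subalgebra. Assume that $B$ is local with maximal ideal $\pi B$, and that $B/\pi B$ has transcendence degree $a<\infty$ over $\kappa$. Then the coefficients of any finitely many elements of $B$ generate a field of transcendence degree at most $aj$ over $\kappa$.
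\end{lem}
\begin{proof}
By Cohen's theorem, $B$ has a coefficient field, and every element of $B$ is a polynomial in $\pi$ over it. This field contains all $p^j$-th powers in $B$, hence it contains $\kappa$. The given elements therefore lie in $\Omega_0[\pi]$ for a subfield $\Omega_0\subset B$ finitely generated over $\kappa$. Choose a separating transcendence basis $t_1,\dots,t_{a'}$ of $\Omega_0/\kappa$, where $a'\le a$. Let $\Omega'$ be the algebraic closure in $\Omega$ of the field generated over $\kappa$ by the $a'j$ coefficients of the $t_i$'s. It suffices to prove that $B':=\Omega'[\pi]/(\pi^j)$ contains $\Omega_0$.

A non-zero element of $\kappa[t_1,\dots,t_{a'}]$ lies in $B'$ and has non-zero constant term. Hence $B'$ contains $\kappa(t_1,\dots,t_{a'})$. Any $y\in\Omega_0$ is a root of a separable polynomial over this field. The constant term of $y$ is a simple root of the reduced polynomial and lies in $\Omega'$. By Hensel's lemma it lifts to a root in $B'$, and this root is $y$ by the uniqueness of the lift in $\Omega[\pi]/(\pi^j)$.
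\end{proof}

The next lemma resembles the standard bound for truncations of arcs. Note that the valuations of the $g_l(x)$'s are allowed to be unbounded.

\begin{lem}[{cf. \cite[Lemma~4.3]{DL}}]\label{lem:image}
Let $X$ be a variety of dimension $d$ over $K$ and $g_1,\dots,g_h$ regular functions on $X$. Then the Zariski closure of the image of the map
\[
\gamma:X(K)\to\kappa^{hj};\ x\mapsto(\ac(g_1(x)),\dots,\ac(g_h(x)))
\]
has dimension at most $dj$.
\end{lem}
\begin{proof}
Let $Z$ be an irreducible component of the closure. The sets $\gamma^{-1}(U)$, for non-empty open $U\subset Z$, are non-empty and stable under finite intersections. Choose an ultrafilter on $X(K)$ containing them, and denote ultrapowers by an asterisk. The field $K^*$ has a valuation $v$ with values in $\Z^*$, and its valuation ring satisfies $\oo_K^*/\pi^j=\kappa^*[\pi]/(\pi^j)$. The map $\ac$ extends to a multiplicative map on $K^*$, which sends $\pi$ to $1$ and is the reduction map on units of $\oo_K^*$.

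Let $g_l^*\in K^*$ be the class of $(g_l(x))_{x\in X(K)}$. By the choice of the ultrafilter, a polynomial over $\kappa$ vanishes at $(\ac(g_l^*))_l$ if and only if it vanishes on $Z$. Thus $\dim Z$ is the transcendence degree over $\kappa$ of the field generated by the coefficients of the $\ac(g_l^*)$'s. We may discard those $l$ with $g_l^*=0$.

The field $F:=K(g_1^*,\dots,g_h^*)$ has transcendence degree at most $d$ over $K$, since the $g_l^*$'s satisfy every polynomial relation satisfied by the $g_l$'s. Let $\Lambda\subset\Z^*$ be the subgroup generated by $1$ and the $v(g_l^*)$'s. Since $\Z$ is convex in $\Z^*$, the group $\Lambda/\Z$ is torsion-free, hence free of some rank $b$. Choose $z_1,\dots,z_b\in F^{\times}$ whose values lie in $\Lambda$ and form a basis of $\Lambda/\Z$. Then each $g_l^*$ is the product of a unit $u_l$ of $\oo_F:=F\cap\oo_K^*$ and a Laurent monomial in $\pi,z_1,\dots,z_b$.

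By Abhyankar's inequality (\cite[VI, \S~10.3]{Bou}), the residue field of $\oo_F$ has transcendence degree at most $d-b$ over $\kappa$. The maximal ideal of $\oo_F$ is $\pi\oo_F$, because $1$ is the least positive element of $\Z^*$. By Lemma~\ref{lem:digits} for $B=\oo_F/\pi^j$, the coefficients of the $\ac(u_l)$'s have transcendence degree at most $(d-b)j$. The $\ac(z_i)$'s have $bj$ coefficients in total. As $\ac$ is multiplicative, we get $\dim Z\le(d-b)j+bj=dj$.
\end{proof}

\begin{lem}\label{lem:tame}
Let $E/K$ be a Galois extension of $p$-power degree and $j\ge1$ any integer. Let $t\ge j[E:K]$ be prime to $p$, and put $L:=K(\pi_K^{1/t})$. Then $v_L(p)\ge j$, and
\[
\sigma(y)/y\equiv1\mod{\pi_L^j}\quad\text{for all }y\in(EL)^{\times}\text{ and }\sigma\in\mathrm{Gal}(EL/L).
\]
\end{lem}
\begin{proof}
We have $v_L(p)\ge t\ge j$. The extension $EL/E$ is tame of degree $t$, so $EL$ has a uniformizer $\varpi$ with $\varpi^t=\pi_E$. Since $\sigma$ has $p$-power order, $u:=\sigma(\varpi)/\varpi$ is a principal unit and $u^t=\sigma(\pi_E)/\pi_E\equiv1\bmod\pi_E$. As $t$ is prime to $p$, the elements $u-1$ and $u^t-1$ have the same valuation. Hence $u\equiv1\bmod\pi_E$. Since $\oo_{EL}=\oo_L[\varpi]$, the automorphism $\sigma$ is trivial on $\oo_{EL}/\pi_E$. Writing $y$ as a unit times a power of $\varpi$, we obtain $\sigma(y)/y\equiv1\bmod\pi_E$. Finally, $\pi_L^j$ divides $\pi_E$ since $t\ge j[E:K]$.
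\end{proof}

Now let $E_1,\dots,E_r$ be cyclic extensions of $K$ of $p$-power degrees $D_1,\dots,D_r\ge1$, and let $\sigma_i$ generate $\mathrm{Gal}(E_i/K)$. Let $q>1$ be a power of $p$. We put $R:=\prod_iR_{E_i/K}\Gm$. For a finite extension $L/K$ of degree prime to $p$, we have $R(L)=\prod_i(E_iL)^{\times}$, and we define a subgroup
\[
J_q(L):=\{(y_i^q\,\sigma_i(z_i)/z_i)_i\ ;\ y_i,z_i\in(E_iL)^{\times}\}\subset R(L).
\]
All our lower bounds come from the next lemma.

\begin{lem}\label{lem:key}
Let $f:X\to R$ be a morphism of varieties over $K$. Assume that $R(L)=f(X(L))\cdot J_q(L)$ for every finite extension $L/K$ of degree prime to $p$. Then
\[
\dim X\ge(1-1/q)(D_1+\dots+D_r).
\]
\end{lem}
\begin{proof}
Put $d:=\dim X$, $D:=\sum_iD_i$ and $j:=q$. Choose $L$ as in Lemma~\ref{lem:tame}, for all the $E_i$'s at once, and put $\pi:=\pi_L$. We use the map $\ac$ of $L$. Choose $\varpi_i\in E_iL$ with norm $\pi$. It is a uniformizer, and Lemma~\ref{lem:tame} gives
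\begin{equation}\label{eq:norm}
\pi/\varpi_i^{D_i}\equiv1\mod{\pi^j}.
\end{equation}
Let $\mathcal{B}$ be the unit group of the $\kappa$-algebra
\[
\prod_i\oo_{E_iL}/\pi^j=\prod_i\kappa[\varpi_i]/(\varpi_i^{D_iq}).
\]
It is an algebraic group over $\kappa$ of dimension $Dq$. Consider the surjective homomorphism
\[
\alpha:R(L)\to\mathcal{B};\ (y_i)_i\mapsto(y_i\varpi_i^{-v_{E_iL}(y_i)})_i.
\]
By Lemma~\ref{lem:tame}, $\alpha(J_q(L))$ consists of $q$-th powers. Hence it lies in the closed subset $\mathcal{B}'\subset\mathcal{B}$ of tuples of polynomials in the $\varpi_i^q$'s, and $\dim\mathcal{B}'=D$.

Write the $i$-th component of $f$ as $\sum_{0\le l<D_i}g_{il}\varpi_i^l$ with regular functions $g_{il}$ on $X_L$. Let $x\in X(L)$. The non-zero terms of this sum at $x$ have distinct valuations $\nu_{il}:=D_iv_L(g_{il}(x))+l$. Let $\nu_i$ be the least of them. By (\ref{eq:norm}), the $i$-th component of $\alpha(f(x))$ is
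\[
\sum_{l\,:\,g_{il}(x)\ne0}\ac(g_{il}(x))\,\varpi_i^{\nu_{il}-\nu_i}.
\]
The non-negative powers of $\varpi_i$ take only finitely many values modulo $\pi^j$. Therefore $\alpha(f(x))$ is the image of $(\ac(g_{il}(x)))_{i,l}$ under one of finitely many $\kappa$-linear maps. By Lemma~\ref{lem:image} over $L$, the closure $Z$ of $\alpha(f(X(L)))$ in $\mathcal{B}$ has dimension at most $dq$. By assumption, the multiplication $Z\times\mathcal{B}'\to\mathcal{B}$ is surjective on $\kappa$-points. Hence $Dq\le dq+D$.
\end{proof}

\section{Torsors under finite group schemes}\label{sec:tor}
We collect the formal properties of the arithmetic dimension and relate it to isogenies of tori. In this section, $k$ is any field of characteristic $0$.

\begin{dfn}[{cf. \cite{ON}, \cite{KN1}}]
Let $G$ be a finite group scheme over $k$. A $G$-torsor $Y\to X$ over a $k$-variety $X$ is \emph{sampling} if the map $X(L)\to H^1(L,G)$, $x\mapsto Y_x$, is surjective for every finite extension $L/k$. The arithmetic dimension $\ad_k(G)$ is the least dimension of the base of a sampling $G$-torsor.
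\end{dfn}

Since $X$ may be disconnected, finite collections of families are allowed. A versal torsor is sampling, and there is one over a base of dimension $\ed_k(G)$ (\cite[\S~6]{BF}). Hence $\ad_k(G)\le\ed_k(G)\le\dim V$ for every faithful representation $V$ of $G$ over $k$.

\begin{lem}\label{lem:formal}
Let $G$ be a finite group scheme over $k$.
\begin{enumerate}
\item[(i)] If $k'/k$ is algebraic, then $\ad_{k'}(G)\le\ad_k(G)$.
\item[(ii)] If $H\subset G$ is a subgroup scheme, then $\ad_k(H)\le\ad_k(G)$.
\item[(iii)] If $G'$ is the inner twist of $G$ by a $G$-torsor over $k$, then $\ad_k(G')=\ad_k(G)$.
\item[(iv)] If $k=K$, $G$ is constant and $H$ is a normal subgroup, then $\ad_K(G/H)\le\ad_K(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y\to X$ be a sampling $G$-torsor.

(i) A torsor over a finite extension of $k'$ descends to a subfield which is finite over $k$. Hence $Y_{k'}\to X_{k'}$ is sampling.

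(ii) Let $Z$ be an $H$-torsor over $L$. The induced $G$-torsor is a fibre of $Y$, so there is an $H$-equivariant map $Z\to Y$. Thus $Z$ is the fibre of $Y\to Y/H$ at an $L$-point.

(iii) If $G'=\mathrm{Aut}_G(Z)$, then $\mathrm{Isom}_G(Z,-)$ is an equivalence between $G$-torsors and $G'$-torsors over any $k$-scheme, compatible with pull-back.

(iv) Every homomorphism $G_L\to G/H$ lifts to $G$, since $G_L$ is projective. Hence $Y/H\to X$ is sampling.
\end{proof}

\begin{lem}\label{lem:isogeny}
Let $\psi:S_0\to S_1$ be an isogeny of tori over $k$ with $S_0$ quasi-trivial, and let $M$ be the $p$-primary part of its kernel. Then there is a morphism $f:X\to S_1$ with $\dim X=\ad_k(M)$ such that
\[
S_1(L)=f(X(L))\cdot\psi(S_0(L))\cdot S_1(L)^q
\]
for every finite extension $L/k$ and every power $q$ of $p$. Here $S_1(L)^q$ is the subgroup of $q$-th powers.
\end{lem}
\begin{proof}
Write $\ker\psi=M\times M'$. Let $Y\to X$ be a sampling $M$-torsor of least dimension. By Hilbert's Theorem~90, the induced $S_0$-torsor is trivial at the generic points of every subvariety of $X$. By noetherian induction, $X$ has a finite stratification such that this torsor is trivial on each stratum. We replace $X$ by the disjoint union of the strata. Then the class of $Y$ in $H^1(X,M\times M')$ is the coboundary of some $f\in S_1(X)$.

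Over $L$, the coboundary is an isomorphism
\[
S_1(L)/\psi(S_0(L))\cong H^1(L,M)\times H^1(L,M').
\]
The set $f(X(L))$ maps onto the first factor. The second factor is killed by an integer prime to $p$, so it consists of $q$-th powers.
\end{proof}

Let $C=\langle\sigma\rangle$ be a cyclic group of order $p^m>1$, and put $\mathfrak{m}:=(p,\sigma-1)\subset\Z[C]$. A permutation lattice is a finite direct sum of modules $\Z[C/H]$, and similarly over $\Z_p$. We recall a theorem of Endo and Miyata (\cite[Theorem~1.5]{EM}, in its dual form; see also \cite[\S~1]{CTS}): a $\Z[C]$-lattice $Q$ with $H^1(H,Q)=0$ for all subgroups $H\subset C$ is a direct summand of a permutation lattice.

\begin{lem}[{cf. \cite[\S~1]{CTS}}]\label{lem:resolution}
Let $N$ be a finite $\Z_p[C]$-module on which $C$ acts faithfully. Then there is an injective map of permutation $\Z[C]$-lattices
\[
u:\Lambda_1=\Z[C]\oplus\Lambda_1'\to\Lambda_0=\bigoplus_i\Z[C/H_i]
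\]
such that
\begin{enumerate}
\item[(i)] the cokernel of $u$ is finite, with $p$-primary part isomorphic to $N$;
\item[(ii)] whenever $H_i=1$, the component $\Z[C]\to\Z[C/H_i]$ of $u$ is multiplication by an element of $\mathfrak{m}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Lambda$ be the free abelian group on the set $N$, and $Q$ the kernel of $\Lambda\to N$. For every $H\subset C$, the map $\Lambda^H\to N^H$ is onto and $H^1(H,\Lambda)=0$. Hence $H^1(H,Q)=0$, and $Q$ is a direct summand of a permutation lattice. The modules $\Z_p[C/H]$ are indecomposable, so $Q\otimes\Z_p$ is a permutation $\Z_p[C]$-lattice by the Krull--Schmidt theorem. Thus there is an exact sequence
\[
0\to\Lambda_1\otimes\Z_p\xrightarrow{\ w\ }\Lambda_0\otimes\Z_p\to N\to0
\]
with permutation lattices $\Lambda_0,\Lambda_1$. We choose one of least rank.

The group $C$ acts faithfully on $\Lambda_0$, hence on $\Lambda_1$. As $C$ is a cyclic $p$-group, one of the summands of $\Lambda_1$ is $\Z[C]$. No component $\Z_p[C]\to\Z_p[C]$ of $w$ is invertible, since otherwise row and column operations would split it off and lower the rank. Hence these components lie in the maximal ideal $\mathfrak{m}\Z_p[C]$ of the local ring $\Z_p[C]$.

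Choose $a$ with $p^aN=0$, and choose $u\in\mathrm{Hom}_C(\Lambda_1,\Lambda_0)$ congruent to $w$ modulo $p^{a+1}$. Then (ii) holds. The image of $u\otimes\Z_p-w$ lies in $p\cdot\mathrm{Im}(w)$. By Nakayama's lemma, $u\otimes\Z_p$ and $w$ have the same image. This gives (i) and the injectivity of $u$.
\end{proof}

\section{Main Theorem}
Let $k$ be a field of characteristic $0$ with a discrete valuation $v$ whose residue field is perfect of characteristic $p$. The principal example is a number field with a place above $p$. We extend $v$ to $\overline{k}$, and we let $I_v\subset G_k$ be the inertia group. Its fixed field $K$ is a field as in the Notation, and $\ad_k\ge\ad_K$ by Lemma~\ref{lem:formal}~(i).

\begin{thm}\label{thm:main}
Let $M$ be a finite $G_k$-module of $p$-power order. If some element of $I_v$ acts on $M^{\vee}$ as an automorphism of order $p^m>1$, then
\[
\ad_k(M)\ge(1-1/p)\,p^m.
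\]
\end{thm}

For constant groups, the contributions of the cyclic factors add up, and the constant improves when $k$ has more roots of unity.

\begin{thm}\label{thm:abelian}
Let $A=\prod_{1\le i\le r}\Z/p^{n_i}$, and let $q>1$ be a power of $p$ dividing every $p^{n_i}$. Assume that $\mu_q\subset k$, and that $\mu_4\subset k$ if $p=2$. Let $D_i$ be the ramification index of $k(\mu_{p^{n_i}})/k$ at $v$. Then
\[
\ad_k(A)\ge(1-1/q)(D_1+\dots+D_r).
\]
\end{thm}

\begin{cor}[{cf. \cite{Flo}, \cite{KM}}]\label{cor:cyclic}
Let $k=\Q(\mu_{p^s})$ with $p^s\ge3$. Every abelian $p$-group $A$ satisfies
\[
(1-1/p)\,\ed_k(A)\le\ad_k(A)\le\ed_k(A).
\]
For $n\ge s$, we have $p^{n-s}-p^{n-2s}\le\ad_k(\Z/p^n)\le p^{n-s}$. In particular, $\ad_k(\Z/p^n)=p^{n-s}$ for $s\le n<2s$, and $\ad_{\Q}(\Z/p^n)\ge(p-1)p^{n-2}$ for odd $p$ and $n\ge1$.
\end{cor}

\begin{cor}\label{cor:Sen}
Let $k$ be a number field and $T$ a free $\Z_p$-module of finite rank with a continuous action of $G_k$.
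\begin{enumerate}
\item[(i)] If Sen's operator of $T(-1)\otimes\Q_p$ is non-zero at some place above $p$, then there is $c>0$ such that $\ad_k(T/p^nT)\ge c\,p^n$ for all large $n$. This applies to the Tate module of every non-zero abelian variety.
\item[(ii)] If $G_k$ acts on $T(-1)$ through a finite quotient, then $\ad_k(T/p^nT)$ is bounded.
\item[(iii)] Every elliptic curve $\mathcal{E}/\Q$ satisfies $\ad_{\Q}(\mathcal{E}[p^n])\ge(p-1)p^{n-2}$ for odd $p$ and $n\ge2$.
\end{enumerate}
\end{cor}

The next corollary has counterparts for the essential dimension (\cite{Rei}) and for groups acting on rationally connected varieties (\cite{Xu}, \cite[\S~3]{KZ}). Those results do not apply here, as we impose no condition on the geometry of a sampling torsor.

\begin{cor}\label{cor:Jordan}
Let $k$ be a number field, $G$ a finite group and $d:=\ad_k(G)$. Let $P\ne1$ be a $p$-subgroup of $G$.
\begin{enumerate}
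\item[(i)] If $p>d+1$, then $P$ is abelian.
\item[(ii)] $P$ has a normal abelian subgroup $A$ with $\log_p[P:A]\le4d\log_2(4d)$.
\item[(iii)] We have $\log_p|P|\le2d\log_2(64d^2[k:\Q])$.
\end{enumerate}
In particular, a nilpotent group has a normal abelian subgroup whose index is bounded in terms of its arithmetic dimension alone, independently of $k$.
\end{cor}

We first prove the two theorems, and then deduce the corollaries.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E/K$ be the splitting field of $M^{\vee}$, and choose $\sigma\in\mathrm{Gal}(E/K)$ of order $p^m$. By Lemma~\ref{lem:formal}~(i), we may replace $K$ by the fixed field of $\sigma$ in $E$, and it suffices to bound $\ad_K(M)$. Now $C:=\mathrm{Gal}(E/K)=\langle\sigma\rangle$ acts faithfully on the character group $N:=M^{\vee}$ of $M$. The map $u$ of Lemma~\ref{lem:resolution} is dual to an isogeny
\[
\psi:S_0=\prod_iR_{E^{H_i}/K}\Gm\to S_1=R\times S_1',\qquad R:=R_{E/K}\Gm,
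\]
whose kernel has $p$-primary part $M$. Let $\psi_1:S_0\to R$ be its first component. On the $i$-th factor, $\psi_1$ is the natural inclusion into $R$ followed by the action of an element $\lambda_i\in\Z[C]$, and $\lambda_i\in\mathfrak{m}$ if $H_i=1$.

Let $L/K$ be finite of degree prime to $p$. We claim that
\begin{equation}\label{eq:radical}
\psi_1(S_0(L))\subset\mathfrak{m}\cdot(EL)^{\times}=J_p(L).
\end{equation}
This is clear on the factors with $H_i=1$. If $H_i\ne1$, then every element of $(E^{H_i}L)^{\times}$ is a norm from $EL$, and the norm element $\sum_{\tau\in H_i}\tau$ belongs to $\mathfrak{m}$. This proves (\ref{eq:radical}).

Take $f:X\to S_1$ as in Lemma~\ref{lem:isogeny}, and let $f_1:X\to R$ be its first component. By (\ref{eq:radical}), we have $R(L)=f_1(X(L))\cdot J_p(L)$. Lemma~\ref{lem:key} with $r=1$ and $q=p$ gives $\ad_K(M)=\dim X\ge(1-1/p)p^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
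Put $E_i:=K(\mu_{p^{n_i}})$, which has degree $D_i$ over $K$. Let $p^s\ge3$ be the number of $p$-power roots of unity in $K$. We put $s_i:=\min(s,n_i)$ and $a_i:=1+p^{s_i}$. Then $E_i/K$ is cyclic of degree $D_i=p^{n_i-s_i}$, with a generator $\sigma_i$ acting on $\mu_{p^{n_i}}$ by the $a_i$-th power. Moreover, $q$ divides $a_i-1$, and the $p$-part of $a_i^{D_i}-1$ is $p^{n_i}$.

The endomorphism $y\mapsto\sigma_i(y)y^{-a_i}$ of $R_{E_i/K}\Gm$ is an isogeny of degree $a_i^{D_i}-1$. Its kernel contains the group of $K$-rational points $\mu_{p^{n_i}}(E_i)$. Hence the $p$-primary part of its kernel is the constant group $\Z/p^{n_i}$. Let $\psi:R\to R$ be the product of these isogenies. Since $\sigma_i(y)y^{-a_i}=y^{1-a_i}\,\sigma_i(y)/y$, we have $\psi(R(L))\subset J_q(L)$ for every $L/K$ of degree prime to $p$. The assertion follows from Lemmas~\ref{lem:isogeny} and~\ref{lem:key}.
\end{proof}

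\begin{proof}[Proof of Corollary~\ref{cor:cyclic}]
Write $A=\prod_i\Z/p^{n_i}$ with $n_i\ge1$. The extensions $k(\mu_{p^{n_i}})/k$ are totally ramified above $p$. Hence $\bigoplus_ik(\mu_{p^{n_i}})$ is a faithful representation of $A$ of dimension $\sum_iD_i$, and $\ad_k(A)\le\ed_k(A)\le\sum_iD_i$. We apply Theorem~\ref{thm:abelian} with $q=p$ for the first assertion and with $q=p^s$ for the second. The bound over $\Q$ follows from the case $s=1$ and Lemma~\ref{lem:formal}~(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Sen}]
(i) Sen's operator at $v$ vanishes if and only if the image of $I_v$ is finite (\cite[Theorem~11 and its Corollary]{Sen}). Hence the image of $I_v$ in $GL(T(-1))$ is infinite for some $v\mid p$. It contains an element $1+p^bh$ with $b\ge2$, $h\in\mathrm{End}(T(-1))$ and $h\not\equiv0\bmod p$. For $n>b$, this element has order $p^{n-b}$ modulo $p^n$. Since $(T/p^nT)^{\vee}$ is the Pontryagin dual of $T(-1)/p^nT(-1)$, Theorem~\ref{thm:main} gives $\ad_k(T/p^nT)\ge(1-1/p)p^{n-b}$. For the Tate module of an abelian variety of dimension $g>0$, the determinant of $T(-1)$ is $\Z_p(-g)$, on which $I_v$ has infinite image.

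(ii) Choose a finite extension $k'/k$ over which $T(-1)$ is trivial, and let $r$ be the rank of $T$. Then $T/p^nT$ embeds into $R_{k'/k}\mu_{p^n}^r$, which has a faithful representation of dimension $r[k':k]$.

(iii) By the Weil pairing, $\mathcal{E}[p^n]^{\vee}\cong\mathcal{E}[p^n]$, and its determinant is the cyclotomic character. An element of wild inertia at $p$ with cyclotomic character $1+p$ acts on it with order $p^m$, where $m\ge n-1$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Jordan}]
Fix $v\mid p$, and put $K':=K(\mu_{4|P|})$. By Lemma~\ref{lem:formal}, we have $\ad_{K'}(P)\le\ad_K(P)\le d$. Let $H\subset P$ be a subgroup with Frattini quotient $(\Z/p)^r$. Lemma~\ref{lem:formal}~(ii),~(iv) and Theorem~\ref{thm:abelian} over $K'$ give $d\ge(1-1/p)r$. Hence $d\ge1$, and every subgroup of $P$ is generated by $2d$ elements.

We recall a fact on a finite $p$-group $\Gamma$ all of whose subgroups are generated by $r$ elements. It has a powerful subgroup of index at most $p^{r(\lceil\log_2r\rceil+1)}$, and this subgroup is a product of $r$ cyclic subgroups (\cite[Theorem~2.13, Corollary~2.8]{DDMS}). Therefore every quotient $\Gamma$ of $P$ of exponent $p^n$ satisfies
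\begin{equation}\label{eq:order}
\log_p|\Gamma|\le2d\,(\log_2(2d)+2+n).
\end{equation}

Let $A$ be maximal among the normal abelian subgroups of $P$. Then $A$ is its own centralizer in $P$. Let $g\in P$ have order $p^m>1$ in $P/A$. By Kummer theory, there is a surjection $G_{K'}\to\langle g\rangle$. The corresponding inner twist of $P$ contains the twist $M$ of $A$, so $\ad_{K'}(M)\le d$ by Lemma~\ref{lem:formal}~(ii),~(iii). Since $\mu_{|P|}\subset K'$, a preimage of $g$ acts on $M^{\vee}$ with order $p^m$. Theorem~\ref{thm:main} over $K'$ gives $(p-1)p^{m-1}\le d$. This proves (i). It also shows that the exponent of $P/A$ is at most $2d$, so (ii) follows from (\ref{eq:order}).

Let $p^n$ be the exponent of $P$, so that $\ad_K(\Z/p^n)\le d$. The image of $I_v$ under the cyclotomic character has index at most $[k:\Q]$ in $\Z_p^{\times}$. Hence it contains $(1+p^2)^{p^a}$ for some $p^a\le[k:\Q]$. If $n>a+2$, this element acts on $(\Z/p^n)^{\vee}=\mu_{p^n}$ with order $p^{n-2-a}$, and Theorem~\ref{thm:main} gives $p^{n-2-a}\le2d$. In any case, $n\le2+\log_2(2d[k:\Q])$, and (iii) follows from (\ref{eq:order}). The last assertion follows by applying (i) and (ii) to the Sylow subgroups.
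\end{proof}

\begin{rem}
For a constant group $G$ over a number field $k$, the lower bounds remain true for families which are only required to give all Galois \emph{field} extensions with group $G$. Since we proved the bounds over $K$, it suffices to see that such a family is sampling over $K$.

Let $L/K$ be finite and $\phi:G_L\to G$ a homomorphism, and embed $G$ into a symmetric group $S_n$. The \'etale $L$-algebra of degree $n$ attached to $\phi$ is defined by a monic polynomial over a number field $k_1$ with $k\subset k_1\subset L$. By Hilbert's irreducibility theorem and Krasner's lemma, we may perturb this polynomial $v$-adically so that its Galois group over $k_1$ is $S_n$. Thus $\phi$ extends to a surjection $G_{k_1}\to S_n$. The fixed field $k_2$ of the preimage of $G$ lies in $L$, and $\phi$ is the restriction of a surjection $G_{k_2}\to G$.
\end{rem}

\begin{rem}
The constants are optimal over $K$. For Theorem~\ref{thm:main}, take a cyclic extension of $K$ of degree $p^m$ and the torus $S$ with character group $\Z[\zeta_{p^m}]$, on which a generator acts by $\zeta_{p^m}$. Tori over $C_1$ fields of characteristic $0$ have trivial $H^1$. Hence multiplication by $p^2$ on $S$ is a sampling $S[p^2]$-torsor, and $\ad_K(S[p^2])=(1-1/p)p^m$.

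For cyclic groups, we adapt an example of Esser recorded in \cite[\S~3]{KZ}. Let $q=p^s\ge3$ be the number of $p$-power roots of unity in $K$, let $n\ge2s$, and put $D:=p^{n-s}$. A generator of $\Z/p^n$ acts on $K[z]/(z^D-\zeta_q)$ by multiplication by $z$. In the coordinates $\sum_{0\le l<D}x_lz^l$, the equations
\[
\sum_{l\equiv c\bmod D/q}x_l^q=1\qquad(0\le c<D/q)
\]
define a stable subvariety $W$ of dimension $D-D/q$. The action on $W$ is free, as the subgroup of order $p$ acts by scalars. A twist of $W$ by a torsor over a finite extension of $K$ is a product of Weil restrictions of hypersurfaces $\{F=1\}$, where $F$ is a non-singular form of degree $q$ in $q$ variables. The smooth projective hypersurface $F=x^q$ has a rational point by Lang's theorem. Its rational points are then Zariski dense, since the field is henselian. Thus every twist of $W$ has a rational point, which means that $W\to W/(\Z/p^n)$ is sampling. Together with Theorem~\ref{thm:abelian}, this gives
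\[
\ad_K(\Z/p^n)=p^{n-s}-p^{n-2s}.
\]
\end{rem}

\begin{rem}
We do not know the exact value of $\ad_k(\Z/p^n)$ in Corollary~\ref{cor:cyclic} when $n\ge2s$. Our argument needs the residue degree above $p$ to grow. It therefore gives no bound for the parametric dimension of \cite{KN1}, which concerns torsors over a single number field.
\end{rem}

\end{document}
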